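\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the sampling threshold\\ of the continuous random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho proved that the Gibbs measure of the continuous random energy model can be sampled with Kullback--Leibler error $o(N)$ in $O(N^{1+\varepsilon})$ queries when $\beta\le\beta_G$, and that exponentially many queries are needed when $\beta>\beta_G$. We give a short proof from textbook inequalities, assuming no free energy formula. Both halves follow from one estimate for finite Gaussian trees and from the likelihood ratio between the block sampler and the Gibbs measure. The proof also shows that no subexponential algorithm has a smaller error than the block sampler, to leading order.
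\end{abstract}

\section{Introduction}

\subsection{The theorem}

A \emph{Gaussian tree} with variances $s_1,\dots,s_n\ge0$ is the binary tree of depth $n$ in which each non-root vertex $w$, of depth $|w|$, carries an independent weight $Y_w\sim\mathcal N(0,s_{|w|})$. Write $u[i]$ for the ancestor of $u$ at depth $i$. Fix $\beta>0$. The energy, the partition function and the Gibbs measure on the leaves are
\[
X_u=\sum_{i=1}^{|u|}Y_{u[i]},\qquad Z=\sum_{|u|=n}e^{\beta X_u},\qquad \mu(u)=\frac{e^{\beta X_u}}Z .
\]
Let $a$ be a probability density on $[0,1]$ and let $A(t)=\int_0^ta$. The \emph{continuous random energy model} (CREM) is the Gaussian tree of depth $N$ with $s_i=N\big(A(\frac iN)-A(\frac{i-1}N)\big)$. Let $\hat A$ be the least concave majorant of $A$, and let $\hat a$ be its derivative. Put
\[
\beta_G=\frac{\sqrt{2\log2}}{\esssup_{\{A\ne\hat A\}}\sqrt a},
\]
with $\beta_G=\infty$ if $A$ is concave. With $x_c=2\log2/\beta^2$, define
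\[
\phi(x)=\begin{cases}\log2+\beta^2x/2,&0\le x\le x_c,\\ \beta\sqrt{2x\log2},&x\ge x_c,\end{cases}
\qquad J(b)=\int_0^1\phi(b(t))\,dt,\qquad \Delta=J(\hat a)-J(a).
\]
The function $\phi$ is concave, $C^1$ and Lipschitz. In particular, $J$ is continuous in $L^1$. In the notation of \cite{Ho}, $\Delta=F_\beta-\tilde F_\beta$.

An \emph{algorithm} queries vertices $q_1,q_2,\dots$, anywhere in the tree. Each $q_t$ is a measurable function of $X_{q_1},\dots,X_{q_{t-1}}$ and of a random seed independent of $X$. At a stopping time $\tau$, its running time, it outputs $q_\tau$, which must be a leaf. Its \emph{output law} $\rho$ is the law of $q_\tau$ given $X$. Its error is the Kullback--Leibler divergence $D(\rho\|\mu)=\sum_u\rho(u)\log(\rho(u)/\mu(u))$.

The \emph{block sampler} with step $1\le M\le N$ starts at the root. From a vertex $w$ it queries all descendants $u$ at depth $\min\{|w|+M,N\}$ and moves to one of them, with probability proportional to $e^{\beta X_u}$. It stops at a leaf. Its running time is deterministic and at most $\lceil N/M\rceil2^M+1$. We denote its output law by $\nu$.

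\begin{theorem}\label{thm}
For the CREM with any density $a$ and any $\beta>0$, the following hold.
\begin{enumerate}
\item[(a)] \emph{Threshold.} $\Delta=0$ if $\beta\le\beta_G$, and $\Delta>0$ if $\beta>\beta_G$.
\item[(b)] \emph{Sampling.} If $M=M_N\to\infty$, then $\limsup_N\frac1N\E D(\nu\|\mu)\le\Delta$. If also $M=o(N)$, the limit exists and equals $\Delta$. For all $M\le N$ and $p\ge1$,
\[
\big\|D(\nu\|\mu)-\E D(\nu\|\mu)\big\|_p\le C_p\,\beta\sqrt N,
\]
where $C_p$ depends only on $p$.
\item[(c)] \emph{Hardness.} If $0<c<\Delta$, there are $\gamma>0$ and $N_0$ such that, for $N\ge N_0$, every algorithm satisfies
\[
\PP(\tau\le e^{\gamma N})\le\E\min\Big\{1,\frac{D(\rho\|\mu)}{cN}\Big\}+\frac1{cN}.
\]
\end{enumerate}
In particular, if $\beta\le\beta_G$ and $\varepsilon>0$, the block sampler with $M=\lfloor\varepsilon\log_2N\rfloor$ has expected error $o(N)$ and running time $O(N^{1+\varepsilon})$. If $\beta>\beta_G$, every sequence of algorithms with $D(\rho\|\mu)/N\to0$ in probability has $\PP(\tau>e^{\gamma N})\to1$.
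\end{theorem}

\subsection{Previous work}

Bovier and Kurkova \cite{BK} introduced the CREM and proved that $\frac1N\E\log Z\to J(\hat a)$, building on \cite{CCP}. Addario-Berry and Maillard \cite{AM} found the hardness threshold for optimization and asked for the one for sampling. Ho and Maillard \cite{HM} analysed the block sampler for $A(t)=t$.

The dichotomy at $\beta_G$ is due to Ho \cite[Theorems 1.9, 1.10, 1.13 and Corollary 1.11]{Ho}, for bounded Riemann integrable $a$. Theorem~\ref{thm} contains these four statements.\footnote{Theorem 1.10 of \cite{Ho} is printed without the condition $M=o(N)$. Its proof uses that condition, which cannot be omitted when $\Delta>0$, because $M=N$ gives $\nu=\mu$. When $\Delta=0$, part (b) covers every $M\to\infty$. The case $\beta=0$ of Corollary 1.11 is trivial, since then $\nu=\mu$.} Lee and Wu \cite{LW} later obtained total variation guarantees in the smaller range $\beta<\sqrt{2\log2/\sup a}$. I know of no proof of the dichotomy other than Ho's.

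That proof has three parts.
\begin{itemize}
\item The analysis of the sampler imports the Bovier--Kurkova formula, the free energy of the branching random walk \cite{CR}, and the asymptotics of its maximum. It makes the convergence of the latter free energy uniform in $\beta$ by superadditivity and a Dini-type argument, and transfers it to the CREM by Gaussian comparison.
\item The hardness proof shows by a truncated first moment computation that Gibbs-typical leaves have a ``steep ancestor''. It then applies Birg\'e's inequality and two lemmas of \cite{AM} about chains of subtrees in an enlarged filtration.
\item The sign of $\Delta$ is found by differentiating in $\beta$, using three further lemmas.
\end{itemize}

\subsection{What is new}

The contribution is the proof, which rests on two simplifications.

First, \emph{the sampler supplies the test that proves hardness}. The set of leaves where $\nu\ge e^{cN}\mu$ has Gibbs mass at most $e^{-cN}$, simply because $\nu$ is a probability measure. By concentration, every fast algorithm outputs a leaf in this set. So we need no information about the paths of Gibbs-typical leaves.

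Second, \emph{one estimate gives all the free energies}. Proposition~\ref{prop} holds at every finite depth and for arbitrary variances, so it applies to the whole tree and to each block. Its one-page proof replaces the three imported limit theorems, the uniformity argument and the Gaussian comparison. The sign of $\Delta$ is then the equality case of Jensen's inequality.

Three improvements come with no extra work. The density $a$ need only be integrable. The fluctuation bound is of order $\sqrt N$ instead of $N/\sqrt M$. Finally, by (c), an algorithm with running time $e^{o(N)}$ has error at least $(\Delta-o(1))N$ with probability tending to one. Thus the block sampler is optimal to leading order at every temperature.

Several ingredients are borrowed. The identities \eqref{ratio} and \eqref{mean} are from \cite{HM,Ho}. The use of boundedly many layers for hardness, and the principle behind Lemma~\ref{lem}, are from \cite{AM}. Fractional moments on trees go back to \cite{KP}, and related variational upper bounds appear in \cite{GS}. The lower bound in Proposition~\ref{prop} combines the spine change of measure \cite{Ly} with the transport--entropy argument \cite{BG}, in the spirit of the planting method of \cite{AC}.

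\subsection{Two standard inequalities}

Gaussian concentration \cite[Theorem 5.5]{BLM} states that a $\sigma$-Lipschitz function $G$ of a standard Gaussian vector satisfies $\log\E e^{t(G-\E G)}\le t^2\sigma^2/2$ for all real $t$. Consider a Gaussian tree with total variance $V=s_1+\dots+s_n$. Each leaf energy is a linear form of norm $\sqrt V$ in the standardized weights, so $\log Z$ is $\beta\sqrt V$-Lipschitz. Hence, for $t\in\mathbb R$ and $r>0$,
\begin{equation}\label{conc}
\log\E e^{t(\log Z-\E\log Z)}\le\frac{t^2\beta^2V}2,\qquad
\PP\big(\pm(\log Z-\E\log Z)\ge r\big)\le e^{-r^2/(2\beta^2V)}.
\end{equation}
We also use the entropy inequality: for probability measures $Q\ll P$ and $Q$-integrable $G$,
\begin{equation}\label{ent}
\E_QG\le D(Q\|P)+\log\E_Pe^G .
\end{equation}
This is Jensen's inequality applied to $\E_Q\log\big(e^G/\frac{dQ}{dP}\big)$.

\section{The free energy of a Gaussian tree}

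Given $s_1,\dots,s_n\ge0$, let $\hat s_1\ge\dots\ge\hat s_n$ be the successive slopes of the least concave majorant of the points $(k,s_1+\dots+s_k)$, $0\le k\le n$. The points of contact cut $\{1,\dots,n\}$ into intervals, which we call \emph{faces}. On a face, $\hat s$ is constant and equals the average of $s$. Over an initial segment of a face, the sum of $s$ is at most the sum of $\hat s$.

\begin{proposition}\label{prop}
For every Gaussian tree, with $V=\sum_is_i$ and $\Phi=\sum_i\phi(\hat s_i)$,
\[
\Phi-3\beta V^{1/2}n^{1/4}\le\E\log Z\le\Phi .
\]
\end{proposition}

\begin{proof}
Let $\theta_i=\beta$ if $\hat s_i\le x_c$, and $\theta_i=\sqrt{2\log2/\hat s_i}$ otherwise. Then $0<\theta_1\le\dots\le\theta_n\le\beta$, and
\begin{gather}
\sum_{i\le k}\theta_i^2s_i\le2k\log2\qquad(1\le k\le n),\label{budget}\\
\Phi=\sum_{i=1}^n\frac\beta{\theta_i}\Big(\log2+\frac{\theta_i^2s_i}2\Big)
=\sum_{i=1}^n\Big(\beta\theta_is_i+\log2-\frac{\theta_i^2s_i}2\Big).\label{two}
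\end{gather}
Indeed, with $\hat s_i$ in place of $s_i$, these relations hold term by term. Since $\theta$ is constant on each face, changing $\hat s$ to $s$ preserves the sums over whole faces. It can only decrease the sum in \eqref{budget} over an initial segment of a face.

\medskip\noindent\textbf{Upper bound.}
Let $Z^{(i)}$ be the partition function of the tree below a vertex of depth $i$, so that $Z^{(0)}=Z$ and $Z^{(n)}=1$. Put $m_i=\theta_i/\beta\le1$ and $m_{n+1}=1$. Write $\|\xi\|_m=(\E\xi^m)^{1/m}$, which is non-decreasing in $m>0$.

The variable $Z^{(i-1)}$ is a sum of two copies of $e^{\beta Y}Z^{(i)}$, where $Y\sim\mathcal N(0,s_i)$ is independent of $Z^{(i)}$. Since $(x+y)^{m_i}\le x^{m_i}+y^{m_i}$ and $m_i\le m_{i+1}$,
\[
\|Z^{(i-1)}\|_{m_i}\le\big(2e^{\theta_i^2s_i/2}\big)^{1/m_i}\,\|Z^{(i)}\|_{m_{i+1}} .
\]
Iterating and using the first formula in \eqref{two}, we get $\E\log Z\le\log\|Z\|_{m_1}\le\Phi$.

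\medskip\noindent\textbf{Lower bound.}
We plant a drift along a random path. This raises the free energy to at least $\Phi$, and it costs so little entropy that the free energy cannot have moved much. For each vertex $w$ set
\[
S_w=\sum_{i=1}^{|w|}\Big(\theta_iY_{w[i]}-\frac{\theta_i^2s_i}2-\log2\Big),\qquad\text{and let}\quad W=\sum_{|u|=n}e^{S_u}.
\]
For a leaf $u$, let $\PP_u$ have density $2^ne^{S_u}$ with respect to $\PP$. This change of measure shifts each $Y_{u[i]}$ by $\theta_is_i$ and does nothing else. The mixture $\Q=2^{-n}\sum_u\PP_u$ has density $W$. Let $H=D(\Q\|\PP)=\E[W\log W]\ge0$.

\smallskip\emph{Step 1: $\E_\Q\log Z\ge\Phi$.}
Jensen's inequality with the weights $e^{S_u}/W$ gives
\[
\log\frac ZW=\log\sum_{|u|=n}\frac{e^{S_u}}W\,e^{\beta X_u-S_u}\ge\sum_{|u|=n}\frac{e^{S_u}}W(\beta X_u-S_u).
\]
Multiply by $W$ and take expectations. By the second formula in \eqref{two},
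\[
\E_\Q\log Z-H\ge2^{-n}\sum_{|u|=n}\E_u[\beta X_u-S_u]=\Phi .
\]

\emph{Step 2: $H\le4\sqrt n$.}
By symmetry, $H=\E_u\log W$ for any fixed leaf $u$. Condition on the weights along the path to $u$. For $k<n$, the $2^{n-k-1}$ leaves that branch off at $u[k]$ contribute $\frac12e^{S_{u[k]}}$ in total to the conditional mean of $W$. The leaf $u$ contributes $e^{S_u}$. By conditional Jensen,
\[
H\le\E_u\log\sum_{k=0}^ne^{S_{u[k]}}\le\log(n+1)+\E_u\max_{0\le k\le n}S_{u[k]} .
\]
Under $\PP_u$ the walk $(S_{u[k]})_k$ has independent increments. By \eqref{budget}, its mean $\sum_{i\le k}(\theta_i^2s_i/2-\log2)$ is never positive, and its final variance is at most $2n\log2$. Doob's $L^2$ maximal inequality for the centred walk gives $H\le\log(n+1)+2\sqrt{2n\log2}\le4\sqrt n$.

\smallskip\emph{Step 3: back to $\PP$.}
Apply \eqref{ent} to $G=t(\log Z-\E\log Z)$ with $t>0$, and use \eqref{conc}:
\[
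\E_\Q\log Z-\E\log Z\le\inf_{t>0}\Big(\frac Ht+\frac{t\beta^2V}2\Big)=\beta\sqrt{2VH}\le3\beta V^{1/2}n^{1/4}.
\]
Together with Step 1, this is the lower bound.
\end{proof}

\section{Sampling: proof of Theorem~\ref{thm}(b)}

From now on the tree is the CREM. Let $w$ be a vertex at depth $kM<N$. The weights strictly below $w$, down to depth $\min\{(k+1)M,N\}$, form a Gaussian tree. We call it a \emph{block} of \emph{layer} $k$. Let $Z_w$ be its partition function, $\ell_k=\E\log Z_w$, and $V_k$ its total variance. Note that $\sum_kV_k=N$. Multiplying the transition probabilities of the sampler gives, for every leaf $u$,
\begin{equation}\label{ratio}
\log\frac{\nu(u)}{\mu(u)}=\log Z-L(u),\qquad\text{where}\quad L(u)=\sum_{0\le k<N/M}\log Z_{u[kM]} .
\end{equation}

Let $U$ be the output of the sampler, so that $D(\nu\|\mu)=\log Z-\E[L(U)\mid X]$. The sampler chooses each block before seeing any weight in that layer. Therefore the terms of $L(U)$ are independent, and the $k$th has the law of $\log Z_w$ for a fixed block of layer $k$. Thus
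\begin{equation}\label{mean}
\E D(\nu\|\mu)=\E\log Z-\sum_k\ell_k .
\end{equation}
By the same independence, $L(U)$ satisfies the bounds \eqref{conc} with $V=N$, as does $\log Z$. Integrating the tails shows that both have centred $L^p$ norm $O_p(\beta\sqrt N)$. Conditional expectation contracts $L^p$, so the fluctuation bound in (b) follows. It remains to evaluate the two terms in \eqref{mean}.

\medskip\noindent\textbf{The whole tree.}
Let $A_N$ interpolate $A$ linearly between the multiples of $1/N$. Its least concave majorant $\hat A_N$ has slopes $\hat s_i$, so $\Phi=NJ(\hat A_N')$. We have $\|\hat A_N-\hat A\|_\infty\le\|A_N-A\|_\infty\to0$. By concavity, $\hat A_N'\to\hat a$ almost everywhere. These functions are probability densities, so the convergence holds in $L^1$ by Scheff\'e's lemma. Proposition~\ref{prop} now gives
\begin{equation}\label{whole}
\tfrac1N\E\log Z\to J(\hat a).
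\end{equation}

\noindent\textbf{The blocks.}
Let $a_h$ be obtained by averaging $a$ over each cell $[jh,(j+1)h)\cap[0,1)$. Then $a_h\to a$ in $L^1$ as $h\to0$: this is clear for continuous functions, these are dense, and averaging contracts $L^1$. Hence $J(a_h)\to J(a)$.

In any Gaussian tree, concavity of $\phi$ gives $\sum_i\phi(s_i)\le\Phi\le n\phi(V/n)$. In the CREM, the $s_i$ are the values of $a_{1/N}$, and their averages over the layers are the values of $a_{M/N}$. Apply Proposition~\ref{prop} to one block in each layer and sum. Cauchy--Schwarz gives $\sum_k\sqrt{V_k}\le\sqrt{N\lceil N/M\rceil}\le N\sqrt{2/M}$, so
\begin{equation}\label{blocks}
J(a_{1/N})-5\beta M^{-1/4}\le\frac1N\sum_k\ell_k\le J(a_{M/N}).
\end{equation}
The left side tends to $J(a)$ if $M\to\infty$, and the right side does so if $M=o(N)$. With \eqref{mean} and \eqref{whole}, this proves (b).\qed

\section{Hardness: proof of Theorem~\ref{thm}(c)}

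\begin{lemma}\label{lem}
Fix a depth $d$. Suppose each vertex $w$ at depth $d$ is declared \emph{rich} on an event of probability at most $\delta$ that depends only on the weights strictly below $w$. For any algorithm, the probability that one of the first $T$ queries lies in the subtree of a rich vertex is at most $T\delta$.
\end{lemma}

\begin{proof}
Let $\Omega_w$ be the event that one of the first $T$ queries lies in the subtree of $w$. Run the algorithm a second time, with the same seed and with all weights strictly below $w$ set to zero. The two runs agree up to and including the choice of the first query in that subtree. So $\Omega_w$ is determined by the second run, and is independent of whether $w$ is rich. Each query lies in at most one of the subtrees, so
\[
\sum_{|w|=d}\PP(\Omega_w,\ w\text{ is rich})\le\delta\,\E\sum_{|w|=d}\mathbf 1_{\Omega_w}\le T\delta.\qedhere
\]
\end{proof}

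Let $\eta=(\Delta-c)/3$. Fix an integer $K\ge1$ such that $J(a_h)\le J(a)+\eta/2$ for all $h\le2/K$, and set $\gamma=\eta^2/(2\beta K)^2$. Let $\nu$ be the output law of the block sampler with $M=\lceil N/K\rceil$, which has at most $K$ layers. By \eqref{whole} and \eqref{blocks}, for all large $N$,
\begin{equation}\label{gap}
\E\log Z-\sum_k\ell_k\ge(\Delta-\eta)N=(c+2\eta)N .
\end{equation}
Consider the following set of leaves, which is determined by $X$:
\[
B=\{u:\nu(u)\ge e^{cN}\mu(u)\}.
\]

\noindent\textbf{An accurate algorithm avoids $B$.}
We have $\mu(B)\le e^{-cN}\nu(B)\le e^{-cN}$. So \eqref{ent} with $G=cN\mathbf 1_B$ gives
\begin{equation}\label{avoid}
cN\rho(B)\le D(\rho\|\mu)+\log2 .
\end{equation}

\noindent\textbf{A fast algorithm lands in $B$.}
Call a vertex $w$ at depth $kM<N$ rich if $\log Z_w>\ell_k+\eta N/K$. By \eqref{conc} and $V_k\le N$, this has probability at most $e^{-2\gamma N}$. The event $\log Z<\E\log Z-\eta N$ also has probability at most $e^{-2\gamma N}$.

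Apply Lemma~\ref{lem} to each layer with $T=\lfloor e^{\gamma N}\rfloor$. Outside an event of probability at most $(K+1)e^{-\gamma N}$, we have $\log Z\ge\E\log Z-\eta N$, and every leaf $u$ among the first $T$ queries satisfies $L(u)\le\sum_k\ell_k+\eta N$. By \eqref{ratio} and \eqref{gap}, every such leaf then lies in $B$. Hence
\[
\PP(\tau\le e^{\gamma N})\le\PP(q_\tau\in B)+(K+1)e^{-\gamma N}=\E\rho(B)+(K+1)e^{-\gamma N}.
\]
Now use \eqref{avoid} and $\rho(B)\le1$. This gives (c) as soon as \eqref{gap} holds and $(K+1)e^{-\gamma N}\le(1-\log2)/(cN)$. Neither condition involves the algorithm.\qed

\section{The threshold: proof of Theorem~\ref{thm}(a)}

On $\{A=\hat A\}$ the non-negative function $\hat A-A$ is minimal, so its derivative $\hat a-a$ vanishes almost everywhere there. The set $\{A\ne\hat A\}$ is a disjoint union of at most countably many open intervals $I$. Therefore
\[
\Delta=\sum_I\int_I\big(\phi(\hat a)-\phi(a)\big).
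\]
On each $I$, the function $\hat A$ is affine, and it agrees with $A$ at the endpoints but not in between. So $\hat a$ equals the mean $\bar a_I$ of $a$ over $I$, and $a$ is not almost everywhere constant on $I$.

By Jensen's inequality, the term indexed by $I$ is non-negative. It vanishes exactly when, for almost every $t\in I$, the value $a(t)$ lies in the set where $\phi$ meets its tangent line at $\bar a_I$. That set is $[0,x_c]$ if $\bar a_I\le x_c$, and a single point otherwise. Since $a$ is not constant on $I$, the term vanishes if and only if $a\le x_c$ almost everywhere on $I$.

Thus $\Delta\ge0$, with equality if and only if $a\le2\log2/\beta^2$ almost everywhere on $\{A\ne\hat A\}$. This is the condition $\beta\le\beta_G$.\qed

\begin{thebibliography}{99}\small

\bibitem{AC} D.~Achlioptas and A.~Coja-Oghlan, Algorithmic barriers from phase transitions, \emph{Proc.\ 49th IEEE FOCS} (2008), 793--802.

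\bibitem{AM} L.~Addario-Berry and P.~Maillard, The algorithmic hardness threshold for continuous random energy models, \emph{Math.\ Stat.\ Learn.} 2 (2019), 77--101. arXiv:1810.05129.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J.\ Funct.\ Anal.} 163 (1999), 1--28.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BK} A.~Bovier and I.~Kurkova, Derrida's generalized random energy models 2: models with continuous hierarchies, \emph{Ann.\ Inst.\ H.~Poincar\'e Probab.\ Statist.} 40 (2004), 481--495.

\bibitem{CCP} D.~Capocaccia, M.~Cassandro and P.~Picco, On the existence of thermodynamics for the generalized random energy model, \emph{J.\ Stat.\ Phys.} 46 (1987), 493--505.

\bibitem{CR} B.~Chauvin and A.~Rouault, Boltzmann--Gibbs weights in the branching random walk, in \emph{Classical and Modern Branching Processes}, Springer, 1997, 41--50.

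\bibitem{GS} C.~Giardin\`a and S.~Starr, Variational bounds for the generalized random energy model, \emph{J.\ Stat.\ Phys.} 127 (2007), 1--20. arXiv:math-ph/0601068.

\bibitem{Ho} F.-H.~Ho, Sampling from the Gibbs measure of the continuous random energy model and the hardness threshold, arXiv:2308.00857 (2023).

\bibitem{HM} F.-H.~Ho and P.~Maillard, Efficient approximation of branching random walk Gibbs measures, \emph{Electron.\ J.\ Probab.} 27 (2022), no.~75, 1--18.

\bibitem{KP} J.-P.~Kahane and J.~Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv.\ Math.} 22 (1976), 131--145.

\bibitem{LW} H.~Lee and Q.~Wu, Sampling from the continuous random energy model in total variation distance, arXiv:2407.00868 (2024).

\bibitem{Ly} R.~Lyons, A simple path to Biggins' martingale convergence for branching random walk, in \emph{Classical and Modern Branching Processes}, Springer, 1997, 217--221.

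\end{thebibliography}
\end{document}
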